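\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\ii}{\mathrm{i}}
\newcommand{\vs}{\varsigma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\tr}[1]{{}^{t}\!#1}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{\textbf{\Large Four-partition Hodge integrals\\ and\\
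the topological vertex at complex partitions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The topological vertex evaluates cubic Hodge integrals of Calabi--Yau type
whose $\psi$-classes are weighted by the parts of three partitions.
This formula is extended to complex parts by continuing the vertex
analytically in one of its partitions. When a fourth partition with negative
parts is added, the genus expansions are shown to be elementary functions
again, provided that the weighted parts do not sum to zero.
No larger set of parts gives convergent expansions.
For arbitrary parts the expansions are Borel summable, and their two Borel
sums are related by an explicit sum over plane partitions.
The large genus asymptotics of the integrals follow.
\end{abstract}

\section{Introduction}

Let $\overline{\mathcal M}_{g,n}$ be the moduli space of stable curves,
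$\psi_1,\dots,\psi_n$ the cotangent line classes, and $\lambda_j$ the Chern
classes of the Hodge bundle. Put
$\Lambda^\vee_g(u)=\sum_j(-1)^j\lambda_ju^{g-j}$. We study the cubic Hodge
integrals
\begin{equation}
 \calH_{g,n}(z_1,\dots,z_n)=\int_{\overline{\mathcal M}_{g,n}}
 \frac{\Lambda^\vee_g(w_1)\Lambda^\vee_g(w_2)\Lambda^\vee_g(w_3)}
      {\prod_{i=1}^n(1-z_i\psi_i)},\qquad w_1+w_2+w_3=0.
\label{hodge}
\end{equation}
These polynomials in the $z_i$ generate the descendant Gromov--Witten
invariants of $\CC^3$. One speaks of three-partition Hodge integrals when all
$z_i$ lie in
\[
 \Sigma_0=\{k/w_r \mid k\in\ZZ_{>0},\ r=1,2,3\}.
\]

On $\Sigma_0$, the sum over $g$ is given by the topological vertex of
Aganagic, Klemm, Mari\~no and Vafa \cite{AKMV}. The case of one partition is
the Mari\~no--Vafa formula, proved in \cite{LLZ,OP}. Li, Liu, Liu and Zhou
\cite{LLLZ} found a formula for three partitions and conjectured that it
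agrees with the vertex. The agreement follows from the toric
Gromov--Witten/Donaldson--Thomas correspondence \cite{MOOP}. Nakatsu and
Takasaki \cite{NT} proved it directly, using shift symmetries of the quantum
torus algebra.

Less is known away from $\Sigma_0$. Okounkov and Pandharipande \cite{OP} gave
an operator formula for general $z_i$, and integral formulas were derived from
the $x$--$y$ duality of topological recursion \cite{Hock,ABDKS}. These compute
the integrals order by order in the genus. The descendant correspondence of
\cite{OOP} concerns at most two legs in its equivariant form. Schuler
\cite{Schuler} recently pointed out that closed formulas for the three-leg
vertex with descendants are needed in the theory of Calabi--Yau fivefolds.

In this paper we remove the restriction to $\Sigma_0$. The vertex is an entire
function of the rows of one of its partitions. We show that an extra point $z$
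is inserted by adding the complex number $w_1z$ to one row and summing over the
rows. In general this gives an asymptotic formula. For negative integers
$w_1z$ it becomes exact, and evaluates what we call four-partition Hodge
integrals. We prove that this is the largest possible extension.

The last statement is a byproduct of a description of the divergence for all
$z_i$. The Stokes jumps of topological string amplitudes are expected to be
governed by Donaldson--Thomas invariants \cite{Bridgeland,DK}, as is known for
the resolved conifold \cite{PS,ASTT}. For (\ref{hodge}) we find that the jump
is a nonlinear change of variables built from plane partitions. The
Calabi--Yau condition on $w=(w_1,w_2,w_3)$ is assumed throughout, and we make
no claim without it.

We now state the results precisely.

\subsection{Partitions and complex partitions}

We follow \cite{Macdonald} for symmetric functions. $\calP$ is the set of
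partitions, $\tr{\nu}$ is the transpose of $\nu$, and $s_\nu[p]$ is the Schur
function written in the power sums $p=(p_k)_{k\ge1}$. We put
\[
 \ii=\sqrt{-1},\qquad q=e^{-h},\qquad \vs(x)=e^{x/2}-e^{-x/2}.
\]

A \emph{complex partition} is any sequence $\nu=(\nu_j)_{j\ge1}$ of complex
numbers, almost all zero. Let $e_j$ be the $j$-th unit sequence, and write
$\eta_j=j-\frac12-\nu_j$. For $h>0$ we define
\begin{equation}
 \kappa(\nu)=\sum_j\nu_j(\nu_j-2j+1),\qquad
 s_\nu(q^{-\rho})=q^{\sum_j(j-1/2)\nu_j}
 \prod_{i<j}\frac{1-q^{\eta_j-\eta_i}}{1-q^{j-i}},
\label{weyl}
\end{equation}
and two specializations $X_\nu$, $X'_\nu$ of the symmetric functions by
\begin{equation}
 p_k(X_\nu)=\sum_jq^{k\eta_j},\qquad
 p_k(X'_\nu)=\frac1{\vs(kh)}-\sum_j\bigl(q^{-k\eta_j}-q^{-k(j-1/2)}\bigr).
\label{spec}
\end{equation}
All of these are entire functions of the $\nu_j$. For $\nu\in\calP$ they have
their usual meanings, with $q^{-\rho}=(q^{j-1/2})_{j\geq1}$,
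$X_\nu=q^{-\nu-\rho}$ and $X'_\nu=q^{-\tr{\nu}-\rho}$.
For $a\in\CC$ we introduce the operator
\[
 (\mathsf P_af)(\nu)=\sum_{j\ge1}f(\nu+ae_j).
\]

\subsection{Generating functions of cubic Hodge integrals}

We use the conventions $\calH_{0,1}=z_1^{-2}$ and
$\calH_{0,2}=(z_1+z_2)^{-1}$, and define the formal series
\begin{equation}
 H_n(z_1,\dots,z_n)=(w_1w_2w_3)^{n-1}\prod_{i=1}^nz_i^2\,
 \sum_{g\ge0}(-1)^{g-1+n}h^{2g-2+n}\,\calH_{g,n}(z_1,\dots,z_n).
\label{Hn}
\end{equation}
For a formal linear combination of symbols $[z]$, put
\[
 \calF\Bigl(\sum_kf_k[z_k]\Bigr)=\sum_{n\ge1}\frac1{n!}
 \sum_{k_1,\dots,k_n}f_{k_1}\cdots f_{k_n}H_n(z_{k_1},\dots,z_{k_n}).
\]
Assume that $w_1w_2w_3\neq0$, and let $w_4=w_1$, $\tau=w_2/w_1$ and
\[
 \mathbf p=\sum_{r=1}^3\sum_{k\ge1}N_{r,k}\,p^{(r)}_k\,[k/w_r],\qquad
 N_{r,k}=\frac1{k^2}\prod_{j=1}^{k-1}\Bigl(1+\frac{kw_{r+1}}{jw_r}\Bigr).
\]
Then $\calF(\mathbf p)$ is the generating function
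$G(\lambda;\overrightarrow p;\overrightarrow w)$ of \cite{NT}, with
$h=\ii\lambda$. For a set $I$ of indices we write $z_I=\sum_{i\in I}z_i$, and
likewise for other numerical variables. We also put
$z_\bullet=z_1+\dots+z_n$.

\subsection{Topological vertex at complex partitions}

For a complex partition $\nu$, put
$\calC_\nu=q^{(1+\tau)\kappa(\nu)/2}s_\nu(q^{-\rho})$ and
\begin{equation}
 \calW_\nu=\calC_\nu\sum_{\mu,\mu',\mu''\in\calP}
 q^{-\frac{w_1}{2w_2}\kappa(\mu')-\frac{w_1}{2w_3}\kappa(\mu'')}\,
 s_{\mu'/\mu}(X'_\nu)\,s_{\mu''/\mu}(X_\nu)\,
 s_{\tr{\mu'}}[p^{(2)}]\,s_{\mu''}[p^{(3)}].
\label{W}
\end{equation}
For $\nu\in\calP$ this is the framed topological vertex, summed over two of its
legs. After a cyclic relabelling of the legs, \cite[Theorem 1]{NT} reads
\begin{equation}
 \exp\calF(\mathbf p)=\sum_{\nu\in\calP}s_{\tr{\nu}}[p^{(1)}]\,\calW_\nu.
\label{NT}
\end{equation}
We shall use only the case $p^{(2)}=p^{(3)}=0$, which is the Mari\~no--Vafa
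formula. The general case is the case $m=0$ of our first theorem.

\begin{theorem}\label{thm1}
Let $\xi_1,\dots,\xi_m$ be commuting variables with $\xi_i^2=0$, and let
\[
 \gamma(z)=\frac{\Gamma(-w_2z)}{\Gamma(1+w_1z)\,\Gamma(1+w_3z)}.
\]
Then
\begin{equation}
 \exp\calF\Bigl(\mathbf p+\sum_{i=1}^m\xi_i\gamma(z_i)[z_i]\Bigr)\ \sim\
 \sum_{\nu\in\calP}s_{\tr{\nu}}[p^{(1)}]\,
 \prod_{i=1}^m\bigl(1+\xi_i\mathsf P_{w_1z_i}\bigr)\,\calW_\nu
\label{main}
\end{equation}
in the following sense. Fix a monomial in the $\xi_i$ and $p^{(r)}_k$. Let $d$
be its degree in $p^{(2)}$, where $\deg p_k=k$, and let $\re(w_2z_i)<-d$ for
all $i$. Then its coefficient on the right converges absolutely for small
$h>0$. As $h\to0$, the asymptotic expansion of this coefficient is the
coefficient on the left, locally uniformly in $w$ and $z$.
\end{theorem}

The poles of $\calH_{0,2}$ on the left are removable in this domain. Since
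$\calH_{g,n}$ is a polynomial, (\ref{main}) determines it everywhere.

The function $\gamma$ vanishes at $z=-d/w_1$, $d\in\ZZ_{>0}$. The integers $d$
are the parts of our fourth partition.

\begin{theorem}\label{thm2}
Regard $\tau$ as a variable. Let $z_i=-d_i/w_1$ with $d_i\in\ZZ_{>0}$ for
$i\le m$, and let $z_{m+1},\dots,z_n\in\Sigma_0$. If $z_\bullet\ne0$, then
$h^{-m}H_n(z_1,\dots,z_n)$ is the Laurent expansion of a rational function of
$\tau$ and the $q^{w_r/2w_s}$, $1\le r,s\le3$.

To compute it, take the logarithm of (\ref{main}), extract the corresponding
coefficient, and differentiate once in each of $z_1,\dots,z_m$. For large
transcendental $\tau>0$ the result is an equality, and its right side reduces
to finitely many geometric series.
\end{theorem}

For example, with $w_1=1$ and $\{x\}=\vs(hx)$,
\begin{equation}
\begin{aligned}
 H_1(-1)&=\frac{h\tau(\tau+1)}{\{\tau\}\{\tau+1\}},\\
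 H_2(-1,-1)&=-\frac{h^2\tau^2(\tau+1)^2}{\{2\}}
 \left(\frac{\{1\}}{\{\tau\}\{\tau+1\}}+\frac{2\tau}{\{2\tau\}}
 -\frac{(2\tau+1)\{2\}}{\{1\}\{2\tau+1\}}+\frac{2\tau+2}{\{2\tau+2\}}\right).
\end{aligned}
\label{examples}
\end{equation}

\subsection{Borel sums and the range of convergence}

The Borel transform of $\sum c_kh^k$ is
$\sum_{k\ge1}c_k\zeta^{k-1}/(k-1)!$. We call the series \emph{summable} along a
ray if this transform extends holomorphically, with exponential growth, to all
points within some fixed distance of the ray. The sum is the Laplace transform
along the ray plus the terms with $k\le0$.

Put $Q=e^{-4\pi^2/h}$. For $I\ne\emptyset$, let $\varkappa_I$ be the
coefficient of $\prod_{i\in I}\xi_i$ in
\begin{equation}
 \log\sum_\Pi Q^{|\Pi|}\exp\Bigl(\sum_i\xi_i\sum_{(j,k,l)\in\Pi}
 e^{-2\pi\ii z_i(jw_1+kw_2+lw_3)}\Bigr),
\label{cumulant}
\end{equation}
where $\Pi\subset\ZZ_{\ge0}^3$ runs over the plane partitions. Define
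\[
 S_I=\delta_{|I|,1}-\frac{2\pi\ii\,(4\pi^2)^{|I|}\,\varkappa_I}
 {\prod_{r=1}^3\bigl(\Gamma(1+w_rz_I)\prod_{i\in I}\Gamma(-w_rz_i)\bigr)}.
\]

\begin{theorem}\label{thm3}
For all complex $w$ and $z$, the series $H_n$ is summable along every non-real
ray. Let $H_n^+$ and $H_n^-$ be the sums along the rays in the upper and lower
half planes. If $z_\bullet\ne0$ and $h>0$ is small, then
\begin{equation}
 H_n^+(z_1,\dots,z_n)=\sum_{\{I_1,\dots,I_k\}}
 S_{I_1}\cdots S_{I_k}\,H_k^-(z_{I_1},\dots,z_{I_k}),
\label{stokes}
\end{equation}
where the sum is over the set partitions of $\{1,\dots,n\}$.
\end{theorem}

Theorem \ref{thm2} deals with the set
$\Sigma_r=\Sigma_0\cup\{-k/w_r\mid k\in\ZZ_{>0}\}$ for $r=1$, and by symmetry
for $r=2,3$. Part (ii) of the next theorem shows that these sets cannot be
enlarged. For analogues of part (i) without Hodge classes, see
\cite{Aggarwal,EGGGL}.

\begin{theorem}\label{thm4}
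\textup{(i)} As $g\to\infty$, locally uniformly in $w$ and $z$,
\[
 \calH_{g,n}=(-1)^g\,\frac{2\,(2g-2+n)!}{(2\pi)^{4g-2}}
 \left(\frac{w_1w_2w_3\,z_1\cdots z_n}
 {\prod_{r=1}^3\bigl(\Gamma(1+w_rz_\bullet)\prod_{i}\Gamma(1-w_rz_i)\bigr)}
 +O(1/g)\right).
\]
\textup{(ii)} Let $w_1w_2w_3\ne0$ and $\Sigma\subset\CC\setminus\{0\}$. The
series $H_n$ converges for all $n$ and all $z_1,\dots,z_n\in\Sigma$ with
$z_\bullet\neq0$ if and only if $\Sigma$ is contained in one of
$\Sigma_1,\Sigma_2,\Sigma_3$.
\end{theorem}

\subsubsection*{\underline{Organization of the article}}

Section 2 derives from the Mari\~no--Vafa formula an integral representation
of $H_n$ in which the contours can be chosen freely. Each theorem comes from a
choice of contours. In Section 3 we use loops and Hankel contours to prove
Theorem \ref{thm1}. In Section 4 we remove the poles of the integrand on the
diagonals and deduce Theorem \ref{thm2}. Section 5 uses parallel lines to
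construct the Borel sums. In Section 6 we compare the two sums by a Gauss
factorization, and prove Theorems \ref{thm3} and \ref{thm4}.

\section{Integral representations of generating functions}

We write
\[
 (a_i,b_i,c_i)=(w_1z_i,w_2z_i,w_3z_i),\qquad \delta_i=ha_i,\qquad
 t_i=e^{y_i},\qquad y_i^\pm=y_i\pm\delta_i/2,
\]
and omit the index when only one point is involved. Integrals in $y_i$ are
taken with the measure $dy_i/2\pi\ii$.

\subsection{Cauchy determinant and residues}

Cauchy's formula gives
\begin{equation}
 D=\det\Bigl(\frac1{\vs(y_i^+-y_j^-)}\Bigr)_{i,j=1}^n
 =\prod_i\frac1{\vs(\delta_i)}\prod_{i<j}
 \frac{(1-e^{y_i^+-y_j^+})(1-e^{y_i^--y_j^-})}
      {(1-e^{y_i^+-y_j^-})(1-e^{y_i^--y_j^+})}.
\label{cauchy}
\end{equation}
Let $D^\circ$ be the contribution of the $n$-cycles to the determinant. It is
the connected part of $D$. For a complex partition $\nu$, put
\[
 \Phi_\nu(y)=\prod_{j\ge1}(1-q^{\eta_j}e^y),\qquad
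 \Omega_\nu(z_1,\dots,z_n)=\calC_\nu\,D\,\prod_{i=1}^n
 e^{-c_iy_i}\frac{\Phi_\nu(y_i^-)}{\Phi_\nu(y_i^+)}.
\]

\begin{proposition}\label{prop:residue}
If $\calC_\nu\neq0$, then
\[
 -\Res_{y_n^+=h\eta_j}\Omega_\nu(z_1,\dots,z_n)
 =\Omega_{\nu+a_ne_j}(z_1,\dots,z_{n-1}).
\]
\end{proposition}

\begin{proof}
Write $a=a_n$ and $\nu'=\nu+ae_j$. At the pole we have $y_n^-=h(\eta_j-a)$.
Hence the factor $(i,n)$ of (\ref{cauchy}) turns
$\Phi_\nu(y_i^-)/\Phi_\nu(y_i^+)$ into $\Phi_{\nu'}(y_i^-)/\Phi_{\nu'}(y_i^+)$.
The other factors with index $n$ contribute
\begin{equation}
 q^{-(1+\tau)a(\eta_j-a/2)}\,q^{a/2}
 \prod_{k\ne j}\frac{1-q^{\eta_k-\eta_j+a}}{1-q^{\eta_k-\eta_j}}.
\label{ratio}
\end{equation}
We have $\kappa(\nu')-\kappa(\nu)=-2a(\eta_j-a/2)$, and a factor with $k<j$
equals $q^a(1-q^{\eta_j-a-\eta_k})/(1-q^{\eta_j-\eta_k})$. By (\ref{weyl}), the
expression (\ref{ratio}) is therefore $\calC_{\nu'}/\calC_\nu$.
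\end{proof}

\subsection{Integral representation of generating function (\ref{Hn})}

Put $\alpha(y)=e^{-cy}\Phi_0(y^-)/\Phi_0(y^+)$ and
\[
 x(y)=-w_3y-w_1\log(1-e^y),\qquad
 \ell(y)=\Bigl(a-\frac{\vs(ah\partial_y)}{\vs(h\partial_y)}\Bigr)\log(1-e^y).
\]
Here $\ell$ is a formal series in $h^2$ without constant term. Its
coefficients are polynomials in $a$ and $\coth(y/2)$. The Euler--Maclaurin
formula gives
\begin{equation}
 \alpha(y)\,e^{-zx(y)}\sim e^{\ell(y)},\qquad h\to+0.
\label{EM}
\end{equation}
This is uniform for bounded $a$, and for $y$ in the strip $|\im y|\le\pi$ at a
distance from $[0,\infty)$ that is bounded below. Indeed, the derivatives of
$\log(1-e^y)$ of order at least two are uniformly integrable on the half lines
$y+\RR_{\le0}$. For $a\in\ZZ$ the function $\alpha$ is a finite product, and
(\ref{EM}) is its Taylor expansion.

Let $\calO$ be the ring of polynomials in $\coth(y_i/2)$,
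$\coth((y_i-y_j)/2)$ and $1/x'(y_i)$. It is closed under differentiation.
Consider
\[
 \Xi=z_\bullet\Bigl(a_1\cdots a_n\,D^\circ\,e^{\sum_i\ell_i(y_i)}
 -H_n(z_1,\dots,z_n)\Bigr).
\]
By the two expressions in (\ref{cauchy}), the coefficient of each power of $h$
in $\Xi$ lies in $\calO[z_1,\dots,z_n]$. The following is a version of the
formal results of \cite{OP,Hock,ABDKS}. The elimination of $z$ in its proof is
modelled on \cite{BDKS}.

\begin{proposition}\label{prop:exact}
Each coefficient of $\Xi$ has the form
$\sum_i\bigl(\partial_{y_i}+z_ix'(y_i)\bigr)\Xi_i$ with
$\Xi_i\in\calO[z_1,\dots,z_n]$.
\end{proposition}

\begin{proof}
Let all $a_i$ be integers. Integrate $e^{\sum z_ix(y_i)}\Xi$ over small nested
clockwise circles around $0$, with $y_n$ innermost. We claim that the result is
zero. Note that
\begin{equation}
 \frac1a\oint e^{zx}=(-1)^{a-1}aN_{1,a}\quad(a>0),\qquad
 \oint e^{zx}=0\quad(a\le0).
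\label{norm1}
\end{equation}
So the claim holds if some $a_i$ vanishes.

Suppose that none does, and apply Proposition \ref{prop:residue} to $\Omega_0$,
one variable at a time. Each step moves some $\eta_j$ to a vacant place
$\eta_j-a_i$. Since $\calC_\nu$ is antisymmetric in the $\eta_j$, this is the
Murnaghan--Nakayama rule. Let $J_{-k}=p_k$ and $J_k=k\,\partial/\partial p_k$
for $k>0$, and let $\calC$ be the linear form $s_\nu\mapsto\calC_\nu$. We obtain
\[
 \oint\Omega_0=\calC(J_{-a_1}\cdots J_{-a_n}1).
\]
If some $a_i$ is negative, Wick's theorem shows that the connected part
vanishes unless $n=2$ and $z_\bullet=0$. The claim follows in this case. If all
$a_i$ are positive, we use the Mari\~no--Vafa formula in the form
\[
 \exp\calF(\mathbf p)\big|_{p^{(2)}=p^{(3)}=0}
 =\calC\Bigl(\exp\sum_k\frac{(-1)^{k-1}}kp_k^{(1)}p_k\Bigr).
\]
It says that the connected part is $H_n\prod_i(-1)^{a_i-1}a_iN_{1,a_i}$, and
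the claim follows from (\ref{norm1}).

Modulo expressions of the required form, we have
$z_if\equiv-\partial_{y_i}(f/x'(y_i))$. Hence each coefficient of $\Xi$ is
congruent to an element $\Xi_0\in\calO$ that does not depend on $z$. The
function $X=e^{-x/w_1}$ is a local coordinate at $y=0$, and $e^{zx}=X^{-a}$. By
the claim, all Laurent coefficients of $\Xi_0\prod_idy_i$ in the region
$1\gg|X_1|\gg\dots\gg|X_n|$ vanish. Thus $\Xi_0=0$.
\end{proof}

Let $\int=\int_{C_1}\cdots\int_{C_n}$ be an iterated integration that is
defined on $e^{\sum z_ix(y_i)}\calO$ and annihilates derivatives. If
$z_\bullet$ and the $z_i$ are nonzero, Proposition \ref{prop:exact} gives
\begin{equation}
 \int D^\circ\prod_ie^{z_ix(y_i)+\ell_i(y_i)}
 =H_n(z_1,\dots,z_n)\prod_i\frac1{a_i}\int_{C_i}e^{z_ix}.
\label{master}
\end{equation}

\section{Proof of Theorem \ref{thm1}}

\subsection{Choice of contours}

Consider the points $z_1,\dots,z_m$ together with further points $k/w_r$, which
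we say lie on leg $r$. Let $d$ be the sum of the integers $k$ on leg $2$.

For the points on legs $2$ and $3$, we expand in $t_i^{-1}$ and $t_i$
respectively, and take the constant term. This is done first, in a fixed order
of the sizes $|t_i|$. After a constant factor in $e^{zx}$ is dropped on leg
$2$, the series $e^{zx+\ell}$ on these legs is the expansion in $h$ of the case
$\nu=0$ of
\begin{equation}
 t^{k}\exp\sum_{l\ge1}\frac{\vs(l\delta)}l\,p_l(X'_\nu)\,t^{-l},\qquad
 t^{-k}\exp\sum_{l\ge1}\frac{\vs(l\delta)}l\,p_l(X_\nu)\,t^{l},
\label{legs}
\end{equation}
respectively. On these legs, $\alpha$ will mean (\ref{legs}) with $\nu=0$.

For the points on leg $1$ we use small nested clockwise circles around $0$.
Outside these circles, we use nested clockwise Hankel contours around
$[0,\infty)$ for $z_1,\dots,z_m$. All contours keep a positive distance from
each other and from the zeros of $x'$.

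The factors $a^{-1}\int_Ce^{zx}$ in (\ref{master}) are
\begin{equation}
 (-1)^{k-1}kN_{1,k},\qquad(-1)^{k-1}kN_{2,k},\qquad kN_{3,k},\qquad\gamma(z)
\label{norms}
\end{equation}
for the three legs and the Hankel contour. The first three follow from the
binomial theorem. The last is the Beta integral
$\frac{\sin\pi a}{\pi a}\int_1^\infty t^{-c-1}(t-1)^{-a}dt$.

Taking the constant terms produces Laurent polynomials of degree at most $d$
in each remaining $t_i$. On the Hankel contours $|e^{zx}|=O(|t|^{\re b})$, and
the generators of $\calO$ in the remaining variables are bounded. Since
$\re b_i<-d$, all integrals converge and (\ref{master}) applies. By (\ref{EM}),
the integral $\int D^\circ\prod_i\alpha_i$ is asymptotic to $H_n$ times the
product of the factors (\ref{norms}). The expansion of the integral is locally
uniform in $w$ and $z$, so this extends to $z_\bullet=0$ by continuity.

It remains to evaluate the disconnected integral $\int D\prod_i\alpha_i$
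exactly.

\subsection{Evaluation by vertex operators}

We identify the charge zero Fock space with the symmetric functions by
$|\mu\rangle=s_\mu$. Let $K|\mu\rangle=\kappa(\mu)|\mu\rangle$,
$\Gamma_\pm(X)=\exp\sum_{l\ge1}p_l(X)J_{\pm l}/l$, and
\[
 V(t,\delta)=\frac1{\vs(\delta)}
 \exp\Bigl(\sum_{l\ge1}\frac{\vs(l\delta)}lt^lJ_{-l}\Bigr)
 \exp\Bigl(\sum_{l\ge1}\frac{\vs(l\delta)}lt^{-l}J_l\Bigr).
\]
By (\ref{cauchy}), $\langle0|V(t_1,\delta_1)\cdots V(t_n,\delta_n)|0\rangle$ is
the expansion of $D$ for $|t_1|\gg\dots\gg|t_n|$. The modes of $V$ are the
bosonized generators of the quantum torus algebra. The shift symmetry of $K$
(see \cite[Proposition 3.3]{NT}, whose proof works for any exponent) states that
\begin{equation}
 [t^k]\,V(t,k\theta)=e^{\theta K/2}J_{-k}\,e^{-\theta K/2},\qquad k\neq0.
\label{shift}
\end{equation}

\begin{proposition}\label{prop:legs}
Consider points on legs $2$ and $3$ only. Multiply $\calC_\nu D$ by their
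factors (\ref{legs}) and take the constant term. The result is
\[
 \prod_{\mathrm{leg}\,2}(-1)^{k-1}k\frac{\partial}{\partial p^{(2)}_k}\
 \prod_{\mathrm{leg}\,3}k\frac{\partial}{\partial p^{(3)}_k}\
 \calW_\nu\Big|_{p^{(2)}=p^{(3)}=0}.
\]
\end{proposition}

\begin{proof}
Multiplying $V$ by the two exponentials in (\ref{legs}) gives
$\Gamma_-(X'_\nu)^{-1}V\Gamma_-(X'_\nu)$ and
$\Gamma_+(X_\nu)V\Gamma_+(X_\nu)^{-1}$. On leg $r$ we have $\delta=khw_1/w_r$.
By (\ref{shift}) the constant term is
\[
 \calC_\nu\,\langle0|\prod_{\mathrm{leg}\,2}J_k\;q^{-\frac{w_1}{2w_2}K}\,
 \Gamma_-(X'_\nu)\Gamma_+(X_\nu)\,q^{-\frac{w_1}{2w_3}K}
 \prod_{\mathrm{leg}\,3}J_{-k}|0\rangle.
\]
Now use $\langle\mu'|\Gamma_-(X')\Gamma_+(X)|\mu''\rangle
=\sum_\mu s_{\mu'/\mu}(X')s_{\mu''/\mu}(X)$ and compare with (\ref{W}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose first that $a_I-a_J\notin\ZZ$ for distinct subsets
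$I,J\subset\{1,\dots,m\}$. We evaluate the circles and Hankel contours from the
inside out by Proposition \ref{prop:residue}. At each residue, the factors of
(\ref{cauchy}) change $\nu$ into $\nu+ae_j$ in (\ref{legs}) as well, by
(\ref{spec}).

As in Section 2, the circles give a sum over $\nu\in\calP$, weighted by the
coefficient of $s_\nu$ in $\prod_{\mathrm{leg}\,1}p_k$. This weight is
$\prod_{\mathrm{leg}\,1}(-1)^{k-1}k\,\partial/\partial p_k^{(1)}$ applied to
$s_{\tr{\nu}}[p^{(1)}]$.

A Hankel contour can be closed by vertical segments that pass between the
poles. On them the integrand is $O(|t_i|^{\re b_i+d})$. So this contour gives
the operator $\mathsf P_{a_i}$. By (\ref{ratio}), the term
$\calW_{\nu+\sum a_ie_{j_i}}$ is $O(\prod_iq^{-(\re b_i+d)j_i})$. Hence the
multiple series converges absolutely. Its terms are entire in $z$, so the
maximum principle extends the convergence and the evaluation to all $z$ in the
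domain.

Together with Proposition \ref{prop:legs} and (\ref{norms}), this proves
(\ref{main}).
\end{proof}

\section{Proof of Theorem \ref{thm2}}

Let $z_1,\dots,z_n$ be as in Theorem \ref{thm2}, with $w_1=1$. Let $\tau>0$ be
large and transcendental, and let $h>0$ be small. Put $N=\{1,\dots,m\}$, and
let $M$ consist of $N$ and the indices on leg $1$. We perturb the points in $N$
to $a_i=-d_i+\epsilon_i$, and put $\epsilon_i=0$ for $i\notin N$. The
integration is that of Section 3.

\subsection{Removal of the diagonal poles}

Define
\begin{equation}
 R=t_2\cdots t_n\sum_{(i_1,\dots,i_n)}
 \frac{\prod_{k=1}^n\alpha_{i_k}\bigl(y_{i_k}+\delta_{i_1}+\dots
 +\delta_{i_{k-1}}+\delta_{i_k}/2\bigr)}
 {\prod_{k=1}^{n-1}(t_{i_{k+1}}-t_{i_k})},
\label{R}
\end{equation}
where the sum is over all orderings of $1,\dots,n$. Sums of a similar shape
occur in Buryak's formula for $\psi$-integrals \cite{Buryak}. For $i\in M$ and
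$i\notin I$ we have
\begin{equation}
 \alpha_i(y+\delta_I+\delta_i/2)=\frac{\Psi_I(y)}{\Psi_{I\cup\{i\}}(y)},\qquad
 \Psi_I(y)=e^{c_I(y+\delta_I/2)}\,\Phi_0(y+\delta_I).
\label{Psi}
\end{equation}

\begin{proposition}\label{prop:R}
We have $\vs(\delta_1+\dots+\delta_n)\int D^\circ\prod_i\alpha_i=\int R$.
Moreover, $R$ has no pole along $t_i=t_j$ for $i,j\in M$. The second statement
remains true if each $\Psi_I$ is multiplied by an arbitrary nonzero meromorphic
function, or germ, of $t$.
\end{proposition}

\begin{proof}
Write an $n$-cycle as $1=j_1\to j_2\to\dots\to j_n\to j_{n+1}=1$, and put
$v_k=\exp(y^-_{j_{k+1}}-y^+_{j_k})$. Then $v_1\cdots v_n=e^{-\sum\delta_i}$.
The term of this cycle in $\vs(\sum\delta_i)D^\circ$ is
\[
 (-1)^{n-1}\frac{1-v_1\cdots v_n}{\prod_l(1-v_l)}
 =(-1)^{n-1}\sum_{k=1}^n\frac{v_1\cdots v_{k-1}}{\prod_{l\ne k}(1-v_l)}.
\]
To the $k$-th summand we attach the ordering
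$(i_1,\dots,i_n)=(j_{k+1},\dots,j_n,j_1,\dots,j_k)$. Every ordering occurs
exactly once. Translate the variables as in (\ref{R}). The contours move by
$O(h)$ and can be moved back. Then $v_l$ becomes $t_{j_{l+1}}/t_{j_l}$ for
$l\ne k$, and we obtain the term of (\ref{R}).

A pole along $t_i=t_j$ can come only from orderings in which $i$ and $j$ are
adjacent. Let $I$ be the set of indices that precede them. On $t_i=t_j$, their
two factors multiply to $\Psi_I/\Psi_{I\cup\{i,j\}}$ in either order. The
residues therefore cancel in pairs.
\end{proof}

\subsection{Summation of the residues}

We call a real zero of some $\Psi_I|_{\epsilon=0}$ a \emph{site}. For a site
$o$, put $t_o=e^o$ and
\[
 \calZ_o=\bigl\{I\ \big|\ o+\delta_I|_{\epsilon=0}\in
 h(\tfrac12+\ZZ_{\ge0})\bigr\}.
\]
This is the set of $I$ for which $\Psi_I|_{\epsilon=0}$ vanishes at $o$. It has
two evident properties.
\begin{enumerate}
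\item[(a)] If $i\in N$ and $I\cup\{i\}\in\calZ_o$, then $I\in\calZ_o$.
\item[(b)] Apart from finitely many \emph{near} sites, the sites form finitely
many arithmetic progressions of step $h$. We call these sites \emph{far}. The
set $\calZ_o$ is constant along each progression, and membership of $I$ in it
depends only on $I\setminus M$.
\end{enumerate}

Take the constant terms on legs $2$ and $3$, and close the Hankel contours
between the sites. For large $\tau$ the error tends to zero, uniformly in small
$\epsilon$. By Proposition \ref{prop:R}, $\int R$ is then a sum of terms
$R_{\mathbf o}$ indexed by tuples of sites $\mathbf o=(o(i))_{i\in M}$. Here
$R_{\mathbf o}$ is the integral over small clockwise circles around the $o(i)$.
It vanishes if $o(i)$ is far for some $i\notin N$.

\begin{proposition}\label{prop:local}
$R_{\mathbf o}$ is divisible by $\epsilon_1\cdots\epsilon_m$. Fix the near
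sites in $\mathbf o$, the progression of each far site, and the pattern of
coincidences among the far sites. Then the coefficient of
$\epsilon_1\cdots\epsilon_m$ in $R_{\mathbf o}$ is
$h^m\prod_{o(i)\ \mathrm{far}}t_{o(i)}^{-(1+\tau)d_i}$ times a Laurent
polynomial in the distinct far $t_o$.
\end{proposition}

\begin{proof}
Near a site $o$, the function $\Psi_I$ is a unit if $I\notin\calZ_o$. If
$I\in\calZ_o$, it is a unit times $te^{h\epsilon_I}-t_o$. In these linear
factors, replace $\epsilon$ by an independent copy $\epsilon^o$ for each site.
Let the units and the factors on legs $2,3$ depend on further independent
parameters.

The integral is holomorphic in all parameters. Suppose that
$\epsilon_i^{o(i)}=0$ for some $i\in N$. By (a), every
$\Psi_I/\Psi_{I\cup\{i\}}$ is then holomorphic near $o(i)$. By Proposition
\ref{prop:R}, $R$ is holomorphic in $y_i$ there, and the integral vanishes. So
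the integral is $\prod_{i\in N}\epsilon_i^{o(i)}$ times a holomorphic function.
The coefficient we want is the value of this function at the origin.

This value depends only on the units at $\epsilon=0$. We may therefore put
$\epsilon=0$ on legs $2,3$, and replace $\Psi_I$ by
\[
 \widetilde\Psi_I=\Psi_I|_{\epsilon=0}\prod_{o\,:\,I\in\calZ_o}
 \frac{te^{h\epsilon_{I,o}}-t_o}{t-t_o},\qquad
 \epsilon_{I,o}=\sum_{i\in I\cap N,\ o(i)=o}\epsilon_i.
\]
For $i\in M$, the ratio $\widetilde\Psi_I/\widetilde\Psi_{I\cup\{i\}}$ is
$t^{-c_i}$ times a rational function, with $c_i$ taken at $\epsilon=0$.

Now regard the occupied far $t_o$ as free variables in $\CC^\times$, keeping
the sets $\calZ_o$ fixed. If $o(i)$ is near, the ratio does not involve these
variables, by (b). If $o(i)$ is far, then $t^{c_i}\Psi_I/\Psi_{I\cup\{i\}}$ is
a polynomial at $\epsilon=0$. A site $o\ne o(i)$ contributes a factor only if
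$I\in\calZ_o$ and $I\cup\{i\}\notin\calZ_o$. In that case $o$ is near and the
polynomial vanishes at $t_o$. So the only pole of the ratio is the one close to
$t_{o(i)}$.

There are no poles on the diagonals, so the circles may pass through each other
as the far sites move. After the powers $t_{o(i)}^{-c_i}$ are removed, the
coefficient of $\epsilon_1\cdots\epsilon_m$ is thus holomorphic in the far
$t_o\in\CC^\times$. For distinct sites it is an iterated residue of rational
functions times the powers $(t_i/t_{o(i)})^{-c_i}$, so it is rational. Hence it
is a Laurent polynomial. The factor $h^m$ appears because $\epsilon$ enters
only through $h\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
There are finitely many Laurent polynomials in Proposition \ref{prop:local},
and their degrees are bounded independently of $\tau$. Their coefficients are
rational over $\mathbb Q$ in $\tau$ and the $q^{w_r/2w_s}$. For the constant
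exponential factors this follows from $c_ia_j=a_ic_j$ and $a_i\in\ZZ$,
$i\in M$.

By inclusion and exclusion, the sum over distinct far sites is a finite linear
combination of products of geometric series. These converge for large $\tau$.
Since $z_\bullet\ne0$, we can divide by $\vs(\sum\delta_i)$. So the coefficient
of $\epsilon_1\cdots\epsilon_m$ in $\int D^\circ\prod_i\alpha_i$ is $h^m$ times
a rational function of the stated kind. In particular it is meromorphic at
$h=0$.

By Section 3, its asymptotic expansion is $H_n$ times the factors
(\ref{norms}) of the legs and the factors
\[
 \gamma'(-d_i)=\frac{(-1)^{d_i-1}(d_i-1)!}{\prod_{j=0}^{d_i}(d_i\tau+j)}.
\]
The asymptotic expansion of a meromorphic function is its Laurent series. The
coefficients on both sides are rational functions of $\tau$ over $\mathbb Q$.
They agree at a transcendental value, and therefore agree identically.
\end{proof}

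\begin{remark}
Let $n=m=2$, $d_1=d_2=1$ and $c=1+\tau$. Then
$R|_{\epsilon=0}=q^{1/2-2c}(1-q)\,t_1^{-c}t_2^{1-c}$. The sites
$t_i=q^{-k_i-1/2}$ with $k_i\ge1$ contribute $h^2R|_{\epsilon=0}$. For
$k_1=k_2$ there is the additional term
$-h^2q^{-2c}\partial_y\bigl(t^{-2c}(1-q^{1/2}t)(1-q^{3/2}t)\bigr)$. Summation
gives the second formula in (\ref{examples}).
\end{remark}

\section{Borel summation}

From now on we translate $y$ by $\pi\ii$ and drop a constant factor in
$e^{zx}$. Thus $\log(1-e^y)$ is replaced by $\log(1+e^y)$ in $x$ and $\ell$.
The logarithm is defined on the plane cut along $\pm\ii[\pi,\infty)$. By the
\emph{real regime} we mean $w_1>0$, $w_2<0$, $w_3<0$ and $z_j>0$.

For a piecewise linear Lipschitz function $\varphi$ with $\varphi(0)=0$, let
$C(\varphi)$ be the cycle
\[
 y_j=v_j+\ii\varphi(v_j)+2^{-j}\ii,\qquad (v_1,\dots,v_n)\in\RR^n.
\]
In the real regime, (\ref{master}) gives
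\begin{equation}
 \int_{C(\varphi)}D^\circ\prod_je^{z_jx(y_j)+\ell_j(y_j)}
 =H_n\prod_j\beta(z_j),\qquad
 \beta(z)=\frac{\Gamma(-b)\Gamma(-c)}{2\pi\ii\,\Gamma(1+a)}
\label{lines}
\end{equation}
for $\varphi=0$. By Cauchy's theorem it holds for every $\varphi$, since the
integrand decreases exponentially in $v$.

\subsection{Summability}

\begin{proposition}\label{prop:borel}
$H_n$ is summable along $e^{\ii\theta}\RR_{>0}$ for $\theta\notin\pi\ZZ$. The
bounds are locally uniform in $\theta$, $w$ and $z$.
\end{proposition}

\begin{proof}
By parity in $h$ we may assume that $0<\theta<\pi$. Put
$\varphi_0(v)=-v\cot\theta$.

We first make the cycle compact. Fix $\varrho\ge1$. For $1\le k\le n$, let
$\chi_k$ be $0$ for $v\le\varrho+k-1$, be $2\pi$ for $v\ge\varrho+k$, and be
linear in between. Let $\mathsf D_k^\pm$ be the operation
$\varphi(v)\mapsto\varphi(v)+\chi_k(\pm v)$. Put $m_I^+=e^{2\pi\ii b_I}$ and
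$m_I^-=e^{-2\pi\ii c_I}$, and form the linear combination of cycles
\[
 \prod_{\pm}\ \prod_{k=1}^n\ \prod_{I\ne\emptyset}
 \frac{\mathsf D_k^\pm-m_I^\pm}{1-m_I^\pm}\ C(\varphi_0).
\]
Its coefficients sum to $1$, so (\ref{lines}) holds for it.

Suppose that some $v_j$ exceeds $\varrho+n$. Then one of the $n$ intervals
$(\varrho+k-1,\varrho+k)$ contains none of $v_1,\dots,v_n$. At such a point,
$\mathsf D_k^+$ multiplies the integrand by $m_I^+$, where
$I=\{j\mid v_j\ge\varrho+k\}$. So the combined integrand vanishes there. The
same holds if some $v_j<-\varrho-n$. We may thus integrate over
$|v_j|\le\varrho+n$ only. In this form, (\ref{lines}) extends analytically to
all complex $w,z$ such that no $w_rz_I$ is an integer.

Next we bound the Borel transform $\widehat\ell$ of $\ell$. Put
$B(v)=\vs(av)/\vs(v)-a$ and $y^{(l)}=y-(2l+1)\pi\ii$. From
$\partial_y^{2k}\log(1+e^y)=-(2k-1)!\sum_l(y^{(l)})^{-2k}$ we get
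\begin{equation}
 \widehat\ell(\zeta)=\frac1\zeta\sum_{l\in\ZZ}B\bigl(\zeta/y^{(l)}\bigr).
\label{ellhat}
\end{equation}
Let $\mathcal U_\varrho$ be the convex set of all $\zeta$ with
$|\zeta|<\varrho$ that lie within $\sin\theta$ of the ray. Write $A$ for
constants that do not depend on $\varrho$. We claim that
$|\widehat\ell|\le Ae^{A|\zeta|}$ on $\mathcal U_\varrho$ for every coordinate
$y$ of a point of our cycle.

We have $\sum_l|y^{(l)}|^{-2}\le A$, so it suffices to show that
$|B(v)|\le A|v|^2e^{A|\zeta|}$ for $v=\zeta/y^{(l)}$. This is clear if
$|v|\le1$. Otherwise $|\re y|<\varrho$, so $y$ lies on one of the straight
lines of $C(\varphi_0)$. The points $2\pi\ii ky^{(l)}$, $k\ne0$, are then at
distance at least $4\pi\sin\theta$ from $e^{\ii\theta}\RR$. Hence $v$ is at
distance at least $\min(1,\sin\theta/|\zeta|)$ from $2\pi\ii\ZZ$. Since
$|v|\le A|\zeta|$, the claim follows.

The Borel transform turns products into convolutions, so the same bound holds
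for $e^\ell$. On the cycle, $y_i-y_j$ stays away from $2\pi\ii\ZZ$, uniformly
in $\varrho$. Hence $D^\circ$ is holomorphic and bounded in a fixed disc around
$h=0$. (For $n=1$ we first multiply by $h$, which does not affect summability.)
The integral of $|\prod_je^{z_jx}|$ over the compact cycle is at most
$Ae^{A\varrho}$. So the Borel transform of $H_n$ is holomorphic on
$\mathcal U_\varrho$ and bounded by $Ae^{A\varrho}$, for every $\varrho$.

Finally, any excluded $(w,z)$ is the centre of a complex disc whose boundary
avoids the hypersurfaces $w_rz_I\in\ZZ$. The coefficients of positive powers of
$h$ in $H_n$ are polynomials. Cauchy's formula on this disc completes the proof.
\end{proof}

It follows that $H_n^+$ is holomorphic for small $h$ in a sector that contains
the closed upper half plane, and has the asymptotic expansion $H_n$ there. The
same holds for $H_n^-$ and the lower half plane, and
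\begin{equation}
 H_n^+(-h)=(-1)^nH_n^-(h).
\label{parity}
\end{equation}

\subsection{The two Borel sums}

Put $u=Q^{1/2}e^{2\pi\ii y/h}$ and
\begin{gather*}
 \vartheta_+=\prod_{k\ge0}(1+Q^ku),\qquad
 \vartheta_-=\prod_{k\ge1}(1+Q^ku^{-1}),\\
 \Phi^\pm(y)=\frac1{\vartheta_\pm}\prod_{k\ge0}(1+q^{k+1/2}e^y),\qquad
 \alpha^\pm(y)=e^{-cy}\frac{\Phi^\pm(y-\delta/2)}{\Phi^\pm(y+\delta/2)}.
\end{gather*}
$\Phi^+$ is Faddeev's quantum dilogarithm \cite{Faddeev}. Its own Borel
summability was proved in \cite{GK}.

\begin{proposition}\label{prop:sums}
In the real regime and for small $h>0$,
\[
 H_n^\pm\prod_j\beta(z_j)=\int_{C(0)}D^\circ\prod_j\alpha_j^\pm(y_j).
\]
\end{proposition}

\begin{proof}
Take $\theta=\pi/2$. The bound on $\widehat\ell$ holds on all of $C(0)$, so we
may sum (\ref{lines}) under the integral sign. For imaginary $y$ and $h$,
substitute $\zeta=hk|y^{(l)}|$ in the Laplace transform of (\ref{ellhat}). The
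sum of $\ell$ becomes
\[
 \int_\RR B(\ii hk)\,\frac{e^{-\ii ky}}{2k\sinh\pi k}\,dk.
\]
This extends analytically to $|\im y|\le1$ and small $h$ with $\im h>0$, and is
even in $y$. For $0<\arg h\le\pi/4$ and $y<-1$, the residues at $k=\ii l$ and
$k=-2\pi l/h$, $l\geq1$, give
\[
 a\log(1+e^y)+\sum_{l\ge1}\frac{(-e^y)^l\,\vs(l\delta)}{l\,\vs(lh)}
 -\sum_{l\ge1}\frac{(-e^{2\pi\ii y/h})^l\,\vs(2\pi\ii la)}{l\,\vs(4\pi^2l/h)}
 =\log\alpha^+-zx.
\]
The infinite products show that $\alpha^+e^{-zx}$ is bounded for $\re y\le0$
and $|\im y|\le1$, locally uniformly for small $h\ne0$ with
$0\le\arg h\le\pi/4$. By evenness it is bounded on the whole strip. So the
identity continues analytically to this sector, and by continuity to
$\arg h=0$. For $H_n^-$, the same computation applies with $h$ replaced by $-h$
in the two series.
\end{proof}

\section{Proofs of Theorems \ref{thm3} and \ref{thm4}}

Until the end of the proof of Theorem \ref{thm3}, we work in the real regime
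with small $h>0$. We also assume that no $w_rz_I$, $I\neq\emptyset$, is an
integer.

\subsection{Gauge invariance}

Let $\mathfrak A$ be the algebra spanned by the operators
$f(y)e^{\delta\partial_y}$, where $\delta>0$ and $f$ is holomorphic and
exponentially decreasing on $|\im y|\le1$. Let $\mathfrak B\subset\mathfrak A$
be defined in the same way with the strip $-1\le\im y\le2\pi+1$. Let $\sigma$
be the substitution $y\mapsto y+2\pi\ii$ in the coefficients. For
$X_j=f_je^{\delta_j\partial_y}$, put
\[
 \langle X_1,\dots,X_k\rangle=\int\prod_jf_j(y_j)\,
 \det\Bigl(\frac1{\vs(y_i+\delta_i-y_j)}\Bigr).
\]
The contours are horizontal lines with $1>\im y_1>\dots>\im y_k>-1$.

\begin{proposition}\label{prop:gauge}
These forms define a linear form on the enveloping algebra $U(\mathfrak A)$,
with $\langle1\rangle=1$. It satisfies
$\langle X\cdot X'\rangle=\langle X'\cdot\sigma X\rangle$ for
$X\in\mathfrak B$ and $X'\in U(\mathfrak A)$.
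\end{proposition}

\begin{proof}
Exchanging the contours of $y_j$ and $y_{j+1}$ picks up the residues at
$y_{j+1}=y_j+\delta_j$ and $y_{j+1}=y_j-\delta_{j+1}$. At each of them one
entry of the matrix is singular, with residue $-1$ and $1$ respectively. Its
cofactor is minus the determinant for the operator $X_jX_{j+1}$, respectively
$X_{j+1}X_j$. So the difference of the two orders is
$\langle\dots,[X_j,X_{j+1}],\dots\rangle$.

The determinant is $2\pi\ii$-periodic in each variable. If $X_1\in\mathfrak B$,
we can raise its contour to a height slightly below $2\pi+\im y_k$ without
meeting a pole. This gives the second statement.
\end{proof}

Adjoin commuting variables $\xi_1,\dots,\xi_n$ with $\xi_i^2=0$. For
$M\in1+\sum_i\xi_i\mathfrak A[\xi]$, put $Z(M)=\langle\exp(\log M)\rangle$. The
logarithm is taken in $\mathfrak A$ and the exponential in $U(\mathfrak A)$.
The Campbell--Hausdorff formula and Proposition \ref{prop:gauge} give
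\begin{equation}
 Z\bigl(\widetilde G\,M\,\sigma(\widetilde G)^{-1}\bigr)=Z(M),\qquad
 \widetilde G\in1+\sum_i\xi_i\mathfrak B[\xi].
\label{gauge}
\end{equation}

The operators $E(z)=e^{-c(y+\delta/2)}e^{\delta\partial_y}$ satisfy
$E(z)E(z')=E(z+z')$. So the elements $E_I=E(z_I)\prod_{i\in I}\xi_i$ span a
commutative algebra $\calK$. For $f=\sum_{I\ne\emptyset}f_IE_I$, put
$M^\pm[f]=\Phi^\pm e^f(\Phi^\pm)^{-1}$. Proposition \ref{prop:sums} says that
\begin{equation}
 \log Z(M^\pm[f])=\calF^\pm\Bigl(\sum_If_I\,\beta(z_I)\prod_{i\in I}\xi_i\,
 [z_I]\Bigr),
\label{ZF}
\end{equation}
where $\calF^\pm$ is $\calF$ with $H_k$ replaced by $H_k^\pm$. We shall find
$g$ such that $M^+[f]$ and $M^-[g]$ are related as in (\ref{gauge}).

\subsection{Factorization formula}

Define automorphisms $T_r$ of $\calK$ by $T_rE_I=e^{2\pi\ii w_rz_I}E_I$. For
$k\in\calK$ we have
\[
 T_1T_2T_3=1,\qquad ku=u\,T_1(k),\qquad\sigma(k)=T_3^{-1}(k),\qquad
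 \sigma(u)=Qu.
\]
We consider operators $G=\sum_IG_I(u)E_I$ with meromorphic coefficients. We
call $G$ \emph{regular} on an annulus if all $G_I$ are holomorphic there.
Products of regular operators are regular. The inverse of a regular $G$ is
regular if $G_\emptyset$ has no zero.

Fix $f$ and put $Y=Q\exp((T_1-1)f)$. Define
\begin{gather*}
 \mathsf u_k=Q^{-1}u\prod_{j=0}^kT_3^{-j}Y,\qquad
 \mathsf d_k=Q\Bigl(\prod_{j=1}^kT_2^{-j}Y\Bigr)u^{-1},\\
 A_+=(1+\mathsf u_0)(1+\mathsf u_1)\cdots,\qquad
 A_-=\cdots(1+\mathsf d_1)(1+\mathsf d_0),\\
 \calT=\sum_\Pi\ \prod_{(j,k,l)\in\Pi}T_1^{-j}T_2^{-k}T_3^{-l}Y.
\end{gather*}
Note that $(A_\pm)_\emptyset=\vartheta_\pm$. The next proposition combines the
transfer matrices of plane partitions \cite{ORV} with the description of Toda
tau functions by Gauss factorization \cite{UT}.

\begin{proposition}\label{prop:gauss}
We have
\[
 A_-A_+=L_0\,\Delta\,U_0,\qquad \Delta=\calT/T_1^{-1}\calT,
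\]
where $L_0=1+O(u)$ is entire in $u$, $U_0=1+O(u^{-1})$ is entire in $u^{-1}$,
$(L_0)_\emptyset=\vartheta_+$ and $(U_0)_\emptyset=\vartheta_-$.
\end{proposition}

\begin{proof}
The operator $\vartheta_+^{-1}A_-A_+\vartheta_-^{-1}$ is regular on $Q<|u|<1$
and equals $1$ modulo $\xi$. Splitting Laurent series, by induction on the
degree in $\xi$, gives a factorization with some $\Delta\in\calK$. Here
$L_0^{\pm1}$ is regular for $|u|<1$ and $U_0^{\pm1}$ for $|u|>Q$. The
factorization itself then extends $L_0$ and $U_0$ to $\CC^\times$.

To find $\Delta$, treat $Q$ as an independent variable and fix
$\tilde u=Q^{-1/2}u$. The construction is holomorphic for $|Q^{1/2}|<1$, so we
may work with power series in $Q^{1/2}$. Let the operators act by left
multiplication on $\bigoplus_{m\in\ZZ}\tilde u^m\calK$. Then $1+\mathsf u_k$
and $1+\mathsf d_k$ are bidiagonal matrices over $\calK$, equal to $1$ modulo
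$Q^{1/2}$. To any given order, the entry of $\Delta$ at $m=0$ depends on only
finitely many of their entries. We may therefore truncate them to
$|m|\le m_0$ for large $m_0$. That entry is then the ratio of the principal
minors of $A_-A_+$ on $[-m_0,0]$ and $[-m_0,-1]$.

By the Cauchy--Binet formula, these minors are sums over families of
nonintersecting paths. A path from $-j$ to $-j$ rises at the factors
$\mathsf u_{l_0},\mathsf u_{l_1},\dots$ and falls at the factors
$\dots,\mathsf d_{k_1},\mathsf d_{k_0}$, where $l_0>l_1>\cdots$ and
$k_0>k_1>\cdots$. These are the Frobenius coordinates of a Young diagram. The
two steps between the heights $i-j$ and $i-j+1$ have total weight
\[
 T_1^{-j}(T_2T_3)^{-i}\Bigl(\prod_{k=1}^{k_i}T_2^{-k}Y
 \prod_{l=0}^{l_i}T_3^{-l}Y\Bigr).
\]
This is the weight of the $i$-th diagonal hook of the diagram, placed in the
layer $j$. The paths are disjoint exactly when the diagrams decrease with $j$.
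Hence the two minors tend to $\calT$ and $T_1^{-1}\calT$.
\end{proof}

\begin{proposition}\label{prop:G}
Let $g=f-(1-T_2)(1-T_3)\log\calT$. There is an operator $G$ such that
\begin{equation}
 e^f(1+u)\,\sigma(G)\,(1+u^{-1})=G\,e^g,
\label{Geq}
\end{equation}
$G_\emptyset=\vartheta_+/\vartheta_-$, and $G_I$ is holomorphic on $Q^2<|u|<1$
for all $I\ne\emptyset$.
\end{proposition}

\begin{proof}
Define $k_1,k_2,k_3\in\calK$, equal to $1$ modulo $\xi$, by
\[
 (1-T_3^{-1})\log k_1=f,\qquad(T_2-1)\log k_2=f,\qquad
 \log k_3=T_3(1-T_2)\log\calT.
\]
Put $P=A_+k_1$, $W=k_2A_-$, $L=k_2L_0\Delta k_3^{-1}$ and $U=k_3U_0k_1$. Then
$WP=LU$. The definitions give
\begin{gather*}
 \mathsf u_0=e^fue^{-f},\qquad \mathsf u_{k+1}=e^f\sigma(\mathsf u_k)e^{-f},\\
 \sigma(\mathsf d_0)=u^{-1},\qquad
 \sigma(\mathsf d_{k+1})=u^{-1}e^{-f}\mathsf d_k\,e^fu.
\end{gather*}
It follows that
\[
 P=e^f(1+u)\,\sigma(P),\qquad We^f(1+u)=u\,\sigma(W).
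\]
Hence $LU=u\,\sigma(L)\sigma(U)$, and we can define
\[
 C=\sigma(U)U^{-1}=\sigma(L)^{-1}u^{-1}L.
\]
The first expression is regular for $Q<|u|\le\infty$. The second is regular for
$0<|u|<Q^{-1}$, with at most a simple pole at $0$. So $C=C_0+u^{-1}C_1$ with
$C_0,C_1\in\calK$. From $U(\infty)=k_3k_1$ and $L(0)=k_2\Delta/k_3$ we find
\begin{align*}
 \log C_0&=(T_3^{-1}-1)\log(k_3k_1)=-g,\\
 \log C_1&=(1-T_2)\log(k_2\Delta/k_3)\\
 &=-f+(1-T_2)(1-T_1^{-1}-T_3+T_2T_3)\log\calT=-g.
\end{align*}
Thus $C=(1+u^{-1})e^{-g}$, and $G=PU^{-1}=W^{-1}L$ satisfies (\ref{Geq}).

On $Q^2<|u|<1$, the operator $W$ is a regular invertible operator times
$1+Q/u$. Likewise, $U=\sigma^{-1}(C)\sigma^{-1}(U)$ is $1+Q/u$ times a regular
invertible operator. So both $(1+Q/u)G$ and $G(1+Q/u)$ are regular. By the
first, $G_I$ can have a pole only at $u=-Q$. By the second, it can have a pole
only at $u=-Qe^{-2\pi\ii a_I}$. For $I\ne\emptyset$ these points are different.
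\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

The summability is Proposition \ref{prop:borel}. Put
$\widetilde G=\Phi^+G\,(\Phi^-)^{-1}$, which equals $1$ modulo $\xi$. We check
that its other coefficients lie in $\mathfrak B$.

The functions $\Phi^+$ and $1/\Phi^-$ are holomorphic for $\im y>-\pi$. For the
second, note that all zeros of $\prod_k(1+q^{k+1/2}e^y)$ in this half plane are
simple and are zeros of $\vartheta_-$. The strip $-1\le\im y\le2\pi+1$ is
mapped into $Q^2<|u|<1$. So the coefficients
\[
 \Phi^+(y)\,G_I(u)\,e^{-c_I(y+\delta_I/2)}/\Phi^-(y+\delta_I),\qquad
 I\neq\emptyset,
\]
are holomorphic on this strip. Under $y\mapsto y+h$ they are multiplied by
$e^{-hc_I}(1+e^{y+h/2})/(1+e^{y+\delta_I+h/2})$. This factor tends to
$e^{hb_I}<1$ as $\re y\to+\infty$, and to $e^{-hc_I}>1$ as $\re y\to-\infty$.
Hence the coefficients decrease exponentially.

We have $\sigma\Phi^+=(1+u)\Phi^+$ and $\sigma\Phi^-=(1+u^{-1})^{-1}\Phi^-$. So
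(\ref{Geq}) means that $M^+[f]\,\sigma(\widetilde G)=\widetilde G\,M^-[g]$. By
(\ref{gauge}),
\[
 Z(M^+[f])=Z(M^-[g]).
\]

Choose $f$ so that $(T_1-1)f=\sum_iE_{\{i\}}$. By (\ref{cumulant}), the
coefficient of $E_I$ in $\log\calT$ is $\varkappa_I$. Therefore
\[
 (T_1-1)g=\sum_iE_{\{i\}}+\prod_{r=1}^3(1-T_r)\log\calT
 =\sum_{I\neq\emptyset}\Bigl(\delta_{|I|,1}
 +8\ii\,\varkappa_I\prod_{r=1}^3\sin\pi w_rz_I\Bigr)E_I.
\]
The reflection formula $\Gamma(-x)\sin\pi x=-\pi/\Gamma(1+x)$ gives
\[
 \frac{\beta(z)}{e^{2\pi\ii a}-1}=\frac{e^{-\pi\ii a}}{4\pi^2}
 \prod_{r=1}^3\Gamma(-w_rz).
\]
Compare the coefficients of $\xi_1\cdots\xi_n$ in (\ref{ZF}) for $M^+[f]$ and
$M^-[g]$. The factors $e^{-\pi\ii a}$ cancel, and we obtain (\ref{stokes}).

On any ball in the space of $(w,z)$, both sides of (\ref{stokes}) multiplied by
$z_\bullet$ are holomorphic once $h$ is small. The identity therefore extends
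from the real regime to all $w$ and $z$. \qed

\subsection{Proof of Theorem \ref{thm4}}

(i) We have $\varkappa_I=Q+O(Q^2)$, $H_1^-=h^{-1}+O(h)$, and $H_k^-=O(1)$ for
$k\ge2$. So (\ref{stokes}) gives
\[
 H_n^+-H_n^-=-\frac{2\pi\ii\,(4\pi^2)^n}
 {\prod_r\bigl(\Gamma(1+w_rz_\bullet)\prod_i\Gamma(-w_rz_i)\bigr)}\,
 \frac Qh+O(Q),\qquad h\to+0.
\]
Subtract the pole at $h=0$ if $n=1$, and apply Cauchy's formula to $H_n^\pm$ on
the two halves of a small disc $|h|<h_0$. By (\ref{parity}), the coefficient of
$h^k$ in $H_n$, for $k=2g-2+n>0$, is
\[
 \frac1{\pi\ii}\int_0^{h_0}(H_n^+-H_n^-)\,\frac{dh}{h^{k+1}}+O(h_0^{-k}).
\]
Now use $\int_0^\infty Q\,h^{-k-2}dh=k!/(4\pi^2)^{k+1}$ and divide by the
prefactor in (\ref{Hn}). This proves (i) away from
$w_1w_2w_3z_1\cdots z_nz_\bullet=0$. The error term is an entire function, so
the maximum principle extends the estimate to this hypersurface.

\medskip

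(ii) Let all $z_i$ lie in $\Sigma_r$, with $z_\bullet\neq0$. If $I$ contains a
point of $\Sigma_0$, then one of the $\Gamma(-w_sz_i)$, $i\in I$, is infinite.
Otherwise $\Gamma(1+w_rz_I)$ is infinite. Thus $S_I=\delta_{|I|,1}$, and
$H_n^+=H_n^-$ for $h>0$. By (\ref{parity}) the same holds for $h<0$. The two
sums glue to a meromorphic function near $h=0$, so $H_n$ converges.

Conversely, suppose that all the series converge. By (i), every nonzero sum of
elements of $\Sigma\setminus\Sigma_0$ lies in $\ZZ_{<0}/w_r$ for some $r$. Let
$z\in\Sigma\setminus\Sigma_0$. If two of the $w_rz$ were integers, then all
three would be nonzero integers with sum zero. One would be positive, which is
excluded. So exactly one $w_rz$ is an integer, and it is negative. We must show
that this $r$ is the same for all such $z$.

Suppose, say, that $r=1$ for $z$ and $r=2$ for $z'$. Neither $w_1(z+z')$ nor
$w_2(z+z')$ is an integer, so $w_3(z+z')$ is. Then neither $w_1(2z+z')$ nor
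$w_3(2z+z')$ is an integer, so $w_2(2z+z')$ is. Hence $w_2z\in\frac12+\ZZ$, and
in the same way $w_1z'\in\frac12+\ZZ$. The product of these two numbers is not
an integer. But it equals $(w_1z)(w_2z')\in\ZZ$, a contradiction. \qed

\begin{remark}
The condition $z_\bullet\ne0$ in Theorems \ref{thm2} and \ref{thm4} cannot be
dropped. Let $w_1=1$, $z_2=k\in\ZZ_{>0}$, and let $\tau$ be irrational. Then
(\ref{stokes}) reads $H_2^+-H_2^-=(S_{\{1\}}-1)H_2^-$. At $z_1=-k$ the first
factor has a simple zero and the second has a simple pole. So the jump is not
zero, and the part of $H_2(-k,k)$ with $g>0$ diverges.
\end{remark}

\end{document}
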